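\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\s}{\setminus}

\title{A short proof of the active decomposition of matroid bases,\\
and of the expansion of the Tutte polynomial\\ in beta invariants of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gioan and Las Vergnas proved that every basis of a matroid on a linearly ordered set splits, along a unique filtration of the ground set, into bases of minors with internal/external activity $1/0$ or $0/1$. We give a short self-contained proof. A filtration is encoded by an integer function, which sends each element to the minimum of its part, with a sign. The filtration splits a given basis in the required way exactly when this function satisfies a min--max recursion on the fundamental graph of the basis. Each value depends only on values at smaller elements, so there is exactly one solution. Counting bases then gives the expansion of the Tutte polynomial in beta invariants of minors.
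\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the activities of the bases of a matroid $M$ on a linearly ordered set $E$. A basis is called uniactive if it has a single active element. The main theorem of Gioan and Las Vergnas in \cite{AB2a}, their Theorem 4.25, says that every basis is assembled in exactly one way from uniactive bases of the successive minors along a filtration of $E$. Here a filtration is a chain of subsets with a marked member, subject to an ordering condition on the minima of its parts (Definition~\ref{def:filtration}). We reprove this theorem in full (Theorem~\ref{th:main}), together with its enumerative form (Theorem~\ref{th:tutte}):
$$t(M;x,y)=\sum\ \prod_{k=1}^{\io}\beta\bigl(M(F_k)/F_{k-1}\bigr)\ \prod_{k=1}^{\ep}\beta^*\bigl(M(F'_{k-1})/F'_k\bigr)\ x^\io y^\ep ,$$
where the sum runs over the filtrations $\emptyset=F'_\ep\subset\dots\subset F'_0=F_c=F_0\subset\dots\subset F_\io=E$.

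The proof in \cite{AB2a} develops the theory of a closure operator on the fundamental graph of a basis. It describes this operator in several equivalent ways, characterizes its values by five conditions on restrictions and contractions, and shows that the closures of the internally and externally active elements are complementary. Uniqueness is then obtained by verifying the five conditions for every member of a candidate filtration.

Our proof needs none of these steps. Regard the elements of $E$ as positive integers, and label each element with the minimum of its part, negated if the part lies inside $F_c$. The ordering condition on a filtration then says just that the labels increase along the chain. The filtration decomposes a basis $B$ if and only if the labels obey the following rule.
\begin{quote}
An active element $u$ has label $u$ if $u\in B$, and $-u$ if $u\notin B$. Any other element $u$ copies a label from its smaller neighbours in the fundamental graph: the least label if $u\in B$, the greatest if $u\notin B$.
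\end{quote}
Each direction of this equivalence takes one paragraph (Theorem~\ref{th:unique}), and the rule visibly has exactly one solution. The only other ingredients are two elementary lemmas, which we prove. The closure operator appears only afterwards, to check that our filtration is the one called active in \cite{AB2a} (Proposition~\ref{prop:closure}).

\medskip
The theorem and the proof relate to earlier work as follows.
\begin{itemize}
\item[-] The theorem goes back to Gioan's thesis \cite{Gi02}. It refines the splitting of a basis into an internal and an external part, due to Etienne and Las Vergnas \cite{EtLV98}. The formula refines the activity expansion of Tutte \cite{Tu54} and Crapo \cite{Cr69}, and the convolution formula of \cite{EtLV98,KRS99}.

\item[-] The rule above is a signed rewriting of the single-pass algorithm of \cite[Proposition 4.29]{AB2a}, and that algorithm is the closest antecedent of our argument. In \cite{AB2a} it comes after the main theorem, and its correctness is deduced from the closure theory. Our contribution is to observe that the signs merge its internal and external cases, and that the resulting equations are directly equivalent to the decomposition property. The algorithm thus proves both existence and uniqueness.

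\item[-] Describing a chain by a weight function, and the bases compatible with it as those of minimum weight, is classical; see Ardila and Klivans \cite[Section 2]{AK06}. Lemma~\ref{lem:chain} is a form of this fact. In the case $F_c=\emptyset$, weight vectors whose value on each part is determined by the minimum of that part occur as tropical intersection points in work of Ashraf and Backman \cite{AsBa20}, who use the formula of \cite{AB2a} as an input.

\item[-] For graphs and oriented matroids, the formula also follows from a decomposition of orientations \cite{ABG,AB2b}. An algebraic route to the formula, communicated by Lass, is mentioned in \cite{AB2a}. We know of no earlier proof of the decomposition of bases for arbitrary matroids other than that of \cite{Gi02,AB2a}.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

\noindent{\it Generalities.}

We use standard matroid terminology \cite{Ox11}. Throughout, $M$ is a matroid on a finite linearly ordered set $E$, which we identify with a set of \emph{positive integers} in their natural order. Minors inherit this order. We write $M(F)$ for the restriction to $F$, $\subset$ for strict inclusion, and $\uplus$ for disjoint union. The two matroids with one element are called a loop and an isthmus, and both count as connected.

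\bigskip
\noindent{\it Fundamental graph and activities.}

Let $B$ be a basis of $M$. Its \emph{fundamental graph} $\F_M(B)$ is the bipartite graph on $E$ in which $b\in B$ and $e\in E\s B$ are adjacent when $B-b+e$ is a basis. Thus $e$ and its neighbours form the fundamental circuit $C(B;e)$, while $b$ and its neighbours form the fundamental cocircuit $C^*(B;b)$. For $u\in E$, put
$$L(u)=\{\,v\in E : v \text{ is adjacent to } u \text{ and } v<u\,\}.$$
The element $u$ is \emph{active} if $L(u)=\emptyset$. The active elements in $B$ form the set $\Int(B)$, and those outside $B$ form the set $\Ext(B)$. The element $\min(E)$ is always active. If it is the only active element, then $B$ is \emph{uniactive}. A uniactive basis is \emph{internal} if it contains $\min(E)$, and \emph{external} otherwise.

\bigskip
\noindent{\it Tutte polynomial and beta invariant.}

For every ordering of $E$, the Tutte polynomial satisfies \cite{Tu54,Cr69}
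\begin{equation}
\label{eq:activities}
t(M;x,y)=\sum_{B\text{ basis of }M}x^{|\Int(B)|}\,y^{|\Ext(B)|}.
\end{equation}
The coefficient of $x^1y^0$ is Crapo's invariant $\beta(M)$ \cite{Cr67}. The coefficient of $x^0y^1$ is denoted by $\beta^*(M)$, and equals $\beta(M^*)$. By \eqref{eq:activities}, these two numbers count the uniactive internal and the uniactive external bases respectively.

\section{Filtrations, their height functions, and the Tutte polynomial formula}
\label{sec:filtrations}

We recall the filtrations of \cite{AB2a} and encode them by functions. We then state the Tutte polynomial formula, which is proved at the end of the paper.

\begin{definition}[\cite{AB2a}]
\label{def:filtration}
A \emph{filtration} of $E$ is a chain with a marked member $F_c$,
$$\emptyset=F'_\ep\subset\dots\subset F'_0=F_c=F_0\subset\dots\subset F_\io=E\qquad(\io,\ep\geq 0),$$
such that the elements $a_k=\min(F_k\s F_{k-1})$ and $a'_k=\min(F'_{k-1}\s F'_k)$ satisfy
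$$a_1<\dots<a_\io\qquad\text{and}\qquad a'_1<\dots<a'_\ep.$$
The sets $F_k\s F_{k-1}$ are its \emph{internal parts}, and carry the minors $M_k=M(F_k)/F_{k-1}$. The sets $F'_{k-1}\s F'_k$ are its \emph{external parts}, and carry the minors $M'_k=M(F'_{k-1})/F'_k$. The filtration is \emph{connected} if all these minors are connected, no $M_k$ is a loop, and no $M'_k$ is an isthmus.
\end{definition}

\begin{definition}
A \emph{height function} is a map $h:E\to\mathbb Z$ such that every non-empty level set $h^{-1}(j)$ has minimum $|j|$.
\end{definition}

\begin{observation}
\label{obs:height}
Filtrations correspond bijectively to height functions. Given a filtration, let $h=a_k$ on $F_k\s F_{k-1}$ and $h=-a'_k$ on $F'_{k-1}\s F'_k$. Read along the chain, the parts have heights
$$-a'_\ep<\dots<-a'_1<a_1<\dots<a_\io.$$
Conversely, given a height function $h$, the sets $\{h\leq j\}$, $j\in\mathbb Z$, form a filtration with marked member $F_c=\{h<0\}$, whose parts are the non-empty level sets. The two constructions are inverse to each other. Note that $|h(u)|\leq u$ for all $u\in E$.
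\end{observation}

\begin{lemma}
\label{lem:connected}
If each $M_k$ has a uniactive internal basis and each $M'_k$ has a uniactive external basis, then the filtration is connected.
\end{lemma}

\begin{proof}
In a direct sum of two non-empty matroids, no edge of a fundamental graph joins the two summands. The minimum of each summand is then active, so no basis is uniactive. Moreover, the only basis of a loop is external, and the only basis of an isthmus is internal.
\end{proof}

\begin{thm}[{\cite[Theorem 3.5]{AB2a}}]
\label{th:tutte}
For every matroid $M$ on a linearly ordered set $E$,
$$t(M;x,y)=\sum\ \prod_{k=1}^{\io}\beta(M_k)\ \prod_{k=1}^{\ep}\beta^*(M'_k)\ x^\io y^\ep .$$
The sum may be taken over all filtrations of $E$, or over the connected ones only.
\end{thm}

\section{Decomposition of bases into uniactive bases of minors by a min--max recursion}
\label{sec:decomposition}

We first recall how bases behave along a chain of subsets. This reduces the decomposition to three conditions on the fundamental graph, which we then solve.

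\begin{lemma}
\label{lem:chain}
Let $\emptyset=G_0\subset\dots\subset G_m=E$, and put $P_i=G_i\s G_{i-1}$ and $N_i=M(G_i)/G_{i-1}$. Let $h:E\to\mathbb Z$ be constant on each $P_i$, with values strictly increasing in $i$. For $B\subseteq E$, the following are equivalent:
\begin{itemize}
\item[(a)] $B\cap P_i$ is a basis of $N_i$ for every $i$;
\item[(b)] $B\cap G_i$ is a basis of $M(G_i)$ for every $i$;
\item[(c)] $B$ is a basis of $M$, and $h(b)\leq h(e)$ whenever $b\in B$ and $e\notin B$ are adjacent in $\F_M(B)$.
\end{itemize}
When they hold, $\F_{N_i}(B\cap P_i)$ is the subgraph of $\F_M(B)$ induced on $P_i$.
\end{lemma}

\begin{proof}
Suppose that $B\cap G_{i-1}$ is a basis of $M(G_{i-1})$. By the definition of contraction, $B\cap P_i$ is a basis of $N_i$ if and only if $B\cap G_i$ is a basis of $M(G_i)$. Induction gives (a)$\Leftrightarrow$(b). Both (b) and (c) require $B$ to be a basis of $M$. In that case the independent set $B\cap G_i$ spans $e\in G_i\s B$ if and only if $C(B;e)\subseteq G_i$, which gives (b)$\Leftrightarrow$(c).

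Now assume (a)--(c), take $b\in P_i\cap B$ and $e\in P_i\s B$, and put $D=B-b+e$. If $D\cap P_i$ is a basis of $N_i$, then $D$ satisfies (a), so it is a basis of $M$. If $D$ is a basis of $M$, then each $D\cap G_j$ is independent and has the same size as $B\cap G_j$. So $D$ satisfies (b), hence (a), and $D\cap P_i$ is a basis of $N_i$.
\end{proof}

Fix a basis $B$ of $M$. We say that a filtration \emph{decomposes} $B$ if $B$ meets each internal part in a uniactive internal basis of the corresponding minor, and each external part in a uniactive external basis of the corresponding minor.

\begin{observation}
\label{obs:conditions}
A filtration decomposes $B$ if and only if its height function $h$ satisfies the following conditions.
\begin{itemize}
\item[(H1)] If $b\in B$ and $e\notin B$ are adjacent, then $h(b)\leq h(e)$.
\item[(H2)] If $u$ is not the minimum of its part, then $h(u)=h(v)$ for some $v\in L(u)$.
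\item[(H3)] If $u$ is the minimum of its part, then $h(u)=u$ when $u\in B$, and $h(u)=-u$ when $u\notin B$.
\end{itemize}
Indeed, by Lemma~\ref{lem:chain}, (H1) says that $B$ induces a basis in every minor, and the fundamental graphs of these bases are then the subgraphs induced on the parts. Given this, (H2) says that these bases are uniactive. Finally, (H3) says that they are internal on the internal parts and external on the external parts.
\end{observation}

\begin{definition}
Let $h_B:E\to\mathbb Z$ be the solution of
\begin{equation}
\label{eq:R}
h(u)=
\begin{cases}
u & \text{if } u\in\Int(B),\\
-u & \text{if } u\in\Ext(B),\\
\min\{h(v): v\in L(u)\} & \text{if } u\in B \text{ is not active},\\
\max\{h(v): v\in L(u)\} & \text{if } u\notin B \text{ is not active}.
\end{cases}
\tag{R}
\end{equation}
The solution exists and is unique, because the elements of $L(u)$ are smaller than $u$.
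\end{definition}

\begin{thm}
\label{th:unique}
Exactly one filtration of $E$ decomposes $B$. Its height function is $h_B$. The minima of its internal parts form $\Int(B)$, and the minima of its external parts form $\Ext(B)$.
\end{thm}

\begin{proof}
\emph{Existence.} Let $h=h_B$. By induction on $u$, we have $h(u)=h(a)$ for some active element $a\leq u$, and necessarily $a=|h(a)|=|h(u)|$. Hence every non-empty level set $h^{-1}(j)$ has minimum $|j|$, and these minima are exactly the active elements. So $h$ is a height function. The first two lines of \eqref{eq:R} give (H3) and the last sentence of the theorem, and the last two lines give (H2). For (H1), apply \eqref{eq:R} at the larger of $b$ and $e$.

\emph{Uniqueness.} Let $h$ be a height function satisfying (H1)--(H3). We check \eqref{eq:R} at each $u\in E$. Suppose first that $u$ is not the minimum of its part. By (H2), $u$ is not active and $h(u)$ is one of the values of $h$ on $L(u)$. By (H1), it is the least of them if $u\in B$, and the greatest if $u\notin B$. Suppose now that $u$ is the minimum of its part. By (H1) and (H3), every neighbour $v$ of $u$ has $h(v)\geq u$ if $u\in B$, and $h(v)\leq -u$ if $u\notin B$. In both cases $v\geq|h(v)|\geq u$. So $u$ is active, and (H3) is equation \eqref{eq:R} at $u$. Thus $h=h_B$.
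\end{proof}

\begin{remark}
The proof uses only the graph $\F_M(B)$. It therefore shows that any bipartite graph with ordered vertex set and sides $B$ and $E\s B$ has exactly one filtration satisfying (H1)--(H3).
\end{remark}

\begin{example}
Label the edges of $K_4$ so that its triangles are $123$, $145$, $246$ and $356$, and take $B=146$. The fundamental circuits are $246$, $1346$ and $145$. The recursion runs as follows.
$$\begin{array}{c|cccccc}
u & 1&2&3&4&5&6\\ \hline
u\in B & \text{yes}&\text{no}&\text{no}&\text{yes}&\text{no}&\text{yes}\\
L(u) & \emptyset&\emptyset&1&23&14&23\\
h_B(u) & 1&-2&1&-2&1&-2
\end{array}$$
The filtration is $\emptyset\subset 246\subset E$, with $F_c=246$. It splits $B$ into the uniactive external basis $46$ of $M(246)$ and the uniactive internal basis $1$ of $M/246$.
\end{example}

It remains to match this filtration with the one defined in \cite{AB2a}. For $X\subseteq\Int(B)$, the \emph{active closure} $\acl(X)$ is the smallest set $A\supseteq X$ such that, for every $b\in B$:
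\begin{itemize}
\item[(C1)] if $b\in A$, then all neighbours of $b$ are in $A$;
\item[(C2)] if $\emptyset\neq L(b)\subseteq A$, then $b\in A$.
\end{itemize}
For $X\subseteq\Ext(B)$, the definition is the same with $E\s B$ in place of $B$. Write $\Int(B)=\{a_1<\dots<a_\io\}$ and $\Ext(B)=\{a'_1<\dots<a'_\ep\}$. The \emph{active filtration} of $B$ consists of the sets
$$F_k=E\s\acl(\{a_{k+1},\dots,a_\io\})\quad(0\leq k\leq\io),\qquad
F'_k=\acl(\{a'_{k+1},\dots,a'_\ep\})\quad(0\leq k\leq\ep).$$
We do not assume that these sets form a filtration; this is part of the next statement.

\begin{prop}
\label{prop:closure}
The filtration with height function $h_B$ is the active filtration of $B$.
\end{prop}

\begin{proof}
Let $1\leq k\leq\io$, $X=\{a_k,\dots,a_\io\}$ and $H=\{h_B\geq a_k\}$. The set $H$ contains $X$, satisfies (C1) by (H1), and satisfies (C2) by \eqref{eq:R}. So $\acl(X)\subseteq H$.

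Conversely, let $u\in H$, and assume inductively that all smaller elements of $H$ lie in $\acl(X)$. If $u$ is active, then $u\in X$. If $u\in B$ is not active, then $L(u)\subseteq H$ by \eqref{eq:R}, so $u\in\acl(X)$ by (C2). If $u\notin B$ is not active, then some $b\in L(u)$ lies in $H$, so $u\in\acl(X)$ by (C1). Hence $\acl(X)=H$.

Exchanging the two sides of the fundamental graph changes $h_B$ into $-h_B$. So we also have $\acl(\{a'_k,\dots,a'_\ep\})=\{h_B\leq -a'_k\}$ for $1\leq k\leq\ep$. Since $\acl(\emptyset)=\emptyset$, the sets $F_k$ and $F'_k$ are those attached to $h_B$ in Observation~\ref{obs:height}.
\end{proof}

\begin{thm}[{\cite[Theorem 4.25]{AB2a}}]
\label{th:main}
For every matroid $M$ on a linearly ordered set $E$,
$$\{\text{bases of }M\}=\biguplus_{\substack{\text{connected}\\ \text{filtrations}}}
\left\{B'_1\uplus\dots\uplus B'_\ep\uplus B_1\uplus\dots\uplus B_\io\ \middle|\
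\begin{array}{l}
B'_k\text{ uniactive external basis of }M'_k,\\
B_k\text{ uniactive internal basis of }M_k
\end{array}\right\}.$$
If $B$ belongs to the term indexed by a given filtration, then this filtration is the active filtration of $B$, and
\begin{align*}
\Int(B)&=\{\min(F_k\s F_{k-1}):1\leq k\leq\io\}=\textstyle\bigcup_k\Int(B_k),\\
\Ext(B)&=\{\min(F'_{k-1}\s F'_k):1\leq k\leq\ep\}=\textstyle\bigcup_k\Ext(B'_k).
\end{align*}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:chain}, every union on the right is a basis of $M$. So the term indexed by a filtration is the set of bases that this filtration decomposes. By Theorem~\ref{th:unique}, each basis is decomposed by exactly one filtration, and this filtration is connected by Lemma~\ref{lem:connected}. The remaining assertions follow from Proposition~\ref{prop:closure}, the last sentence of Theorem~\ref{th:unique}, and the fact that the active element of a uniactive basis is the minimum of its ground set.
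\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tutte}]
Group the bases in \eqref{eq:activities} according to Theorem~\ref{th:main}. The term indexed by a connected filtration contains $\prod_k\beta(M_k)\prod_k\beta^*(M'_k)$ bases, and each of them contributes $x^\io y^\ep$. For a filtration that is not connected, this product is zero by Lemma~\ref{lem:connected}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK06}
F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

\bibitem{AsBa20}
A.~U. Ashraf and S.~Backman, \emph{Matroid Chern-Schwartz-MacPherson cycles and Tutte activities}, arXiv:2007.10278 (2020).

\bibitem{Cr67}
H.~H. Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory \textbf{2} (1967), 406--417.

\bibitem{Cr69}
H.~H. Crapo, \emph{The Tutte polynomial}, Aequationes Math. \textbf{3} (1969), 211--229.

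\bibitem{EtLV98}
G.~Etienne and M.~Las Vergnas, \emph{External and internal elements of a matroid basis}, Discrete Math. \textbf{179} (1998), 111--119.

\bibitem{Gi02}
E.~Gioan, \emph{Correspondance naturelle entre bases et r\'eorientations des matro\"{\i}des orient\'es}, Ph.D. thesis, Universit\'e Bordeaux 1, 2002.

\bibitem{AB2a}
E.~Gioan and M.~Las Vergnas, \emph{The active bijection 2.a -- Decomposition of activities for matroid bases, and Tutte polynomial of a matroid in terms of beta invariants of minors}, arXiv:1807.06516 (2018).

\bibitem{AB2b}
E.~Gioan and M.~Las Vergnas, \emph{The active bijection 2.b -- Decomposition of activities for oriented matroids, and general definitions of the active bijection}, arXiv:1807.06578 (2018).

\bibitem{ABG}
E.~Gioan and M.~Las Vergnas, \emph{The active bijection for graphs}, Adv. in Appl. Math. \textbf{104} (2019), 165--236.

\bibitem{KRS99}
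W.~Kook, V.~Reiner and D.~Stanton, \emph{A convolution formula for the Tutte polynomial}, J. Combin. Theory Ser. B \textbf{76} (1999), 297--300.

\bibitem{Ox11}
J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Tu54}
W.~T. Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad. J. Math. \textbf{6} (1954), 80--91.

\end{thebibliography}

\end{document}
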